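# A short proof that policy iteration takes exponential time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fearnley proved that Howard's greedy policy iteration can take exponentially many iterations under the total-reward and average-reward criteria. We reprove this with a binary counter that has one state per bit and a sink, and no other states. The analysis uses one invariant and the fact that $x(g-x)$ is largest at $x=g/2$. The algorithm performs exactly $2^N-N-2$ iterations on our $N$-state instance.

## 1. Previous work and the result

Howard's policy iteration [6] repeatedly evaluates a policy of a Markov decision process (MDP) and then switches every state to its best action. Adapting Friedmann's construction for parity games [3], Fearnley [2, Theorems 17 and 18] showed that this can take at least $2^n$ iterations, for both total and average reward. His MDP has $7n+4$ states, $\Theta(n^2)$ actions, and $O(n)$-bit rewards and probabilities. It has five states per counter bit, two hubs and a "deceleration lane", and it goes through several reset phases at each increment. The verification takes more than thirty propositions.

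Later work extended the theorem in several directions.

- Hollanders, Delvenne and Jungers [5] transferred it to discount factors exponentially close to 1.
- Christ and Yannakakis [1] designed a new counter, from which they obtained smoothed and reachability lower bounds. They first analyse a modified algorithm on an MDP with four states per bit. They then add delay gadgets that make Howard's algorithm imitate the modified one.
- Zhong and Ye [8] recently proved exponential lower bounds for *deterministic* discounted and average-reward MDPs with a bounded number of actions per state. Their discounted $n$-bit counter has $118n+9$ states and takes five iterations per increment.

We give a short, self-contained proof of Fearnley's theorem in the following form.

**Theorem.** *For every $n\ge3$ there is an MDP $M_n$ with $n+1$ states, fewer than $2n$ actions per state, and rational rewards and probabilities of $O(n)$ bits, on which Howard's policy iteration, from a specified initial policy, performs exactly*
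$$T_n=2^{n+1}-n-3\ \ge\ 2^n$$
*iterations. This holds under both the total-reward and the average-reward criterion. The greedy choice is always unique.*

**What is new.** The construction and its analysis are new. There is no deceleration lane, no auxiliary state and no reset phase: a single rule (Lemma 1) describes every iteration. As a by-product, the bound in terms of the number $N$ of states rises from Fearnley's $2^{(N-4)/7}$ to $2^N-N-2$, which is, to my knowledge, the largest known. Like Fearnley's, our MDP is stochastic and has $\Theta(n^2)$ actions, so we do not reprove the further results of [1] and [8].

**What is borrowed.** The plan of simulating a binary counter by distracting higher bits for longer than lower bits comes from [3] and [2]. The use of a self-loop to make a valuable action look unattractive is Fearnley's. Our delay mechanism is suggested by the classical view of policy iteration as Newton's method [7]: at the double root of a quadratic, Newton's method only halves the error in each step.

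## 2. The algorithm

An action $a$ at state $i$ has a reward $r(i,a)$ and transition probabilities $p(j\mid i,a)$. A policy selects one action at each state. Our MDP has a *sink*, whose only action is a self-loop with reward 0. A policy is *proper* if it reaches the sink with probability 1 from every state.

**Total reward.** For a proper policy, let $V(i)$ be the expected total reward from $i$, called the *value* of $i$. The *advantage* of action $a$ at $i$ is
$$A(i,a)=r(i,a)+\sum_j p(j\mid i,a)V(j)-V(i).$$
The algorithm stops if no advantage is positive. Otherwise it performs an *iteration*: all states simultaneously adopt an action of largest advantage.

**Average reward.** Let $P$ and $r$ be the transition matrix and reward vector of the current policy. The algorithm computes a gain $G$ and a bias $B$ satisfying
$$G=PG,\qquad B=r-G+PB.$$
It ranks the actions at $i$ first by $\sum_j p(j\mid i,a)G(j)$ and then by $r(i,a)+\sum_j p(j\mid i,a)B(j)$. It stops if every current action is top-ranked. Otherwise all states adopt a top-ranked action.

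## 3. The construction

Every action outside the sink is specified by a *target* $j$, a *speed* $p\in(0,1]$ and a *payoff* $w$. Taken at state $i\neq j$, it gives reward $pw$, moves to $j$ with probability $p$, and otherwise stays at $i$. Its advantage is therefore
$$p\,\bigl(w+V(j)-V(i)\bigr). \tag{1}$$
The action currently used at $i$ has advantage 0, so for that action
$$V(i)=w+V(j). \tag{2}$$
Thus speeds do not affect values. They only affect which action looks best.

The states of $M_n$ are $0,1,\dots,n-1$ and the sink $n$. Put $\varepsilon=8^{-n}$. Each state $i<n$ has the following actions.

| action | target | speed | payoff |
|---|---|---|---|
| $\mathrm{earn}(j)$ | any $j>i$ | $\varepsilon$ | $2^i$ |
| $\mathrm{chase}(j,x)$ | any $j\ne i$ if $x=\frac12$; otherwise $j=0$ | $x\in\{2^{-1},2^{-2},\dots,2^{-i}\}$ | $1-2^i-x$ |

State 0 has $n$ earn actions and no chase actions. Every other state $i<n$ has $(n-i)+n+(i-1)=2n-1$ actions. All numbers have $O(n)$ bits.

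The **initial policy** uses $\mathrm{earn}(n)$ at state 0 and $\mathrm{chase}(n,\frac12)$ at states $1,\dots,n-1$.

The idea is as follows. The 1-bits of a counter $t$ form a path of earn actions to the sink, so the lowest 1-bit has value $t$. The 0-bits chase that state at speeds $\frac12,\frac14,\dots$ in turn, because earning is too slow to compete. The lowest 0-bit runs out of speeds first and starts earning. This increments the counter.

## 4. The proof

For an integer $1\le t<2^n$, we use the following notation.

- $S$ is the set of positions of the 1-bits of $t$, so $t=\sum_{i\in S}2^i$.
- $\ell=\min S$ is the lowest 1-bit, and $m=\min\{i\ge0: i\notin S\}$ is the lowest 0-bit.
- For $i<n$, $i^+$ is the least element of $S\cup\{n\}$ greater than $i$.
- $t_i=\sum_{j\in S,\,j\ge i}2^j$ is $t$ rounded down to a multiple of $2^i$.

In particular,
$$t+1-2^i\ \le\ t_i\ \le\ t. \tag{3}$$
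Given a proper policy, the *gap* of state $i<n$ relative to $t$ is
$$g_i=t+1-2^i-V(i).$$

**The invariant.** For $0\le k\le m$, a proper policy is *at stage $(t,k)$* if

- **(a)** every $i\in S$ uses $\mathrm{earn}(i^+)$;
- **(b)** every other $i<n$ has $1\le g_i\le2$ if $k=0$, and $g_i=2^{-k}$ if $k\ge1$.

The initial policy is at stage $(1,0)$, since $g_i=\frac32$ for $1\le i<n$.

**Lemma 1.** *At stage $(t,k)$, each state $i<n$ has a unique action of largest advantage. It is $\mathrm{earn}(i^+)$ if $i\in S$ or $i=k=m$, and it is $\mathrm{chase}(\ell,2^{-k-1})$ otherwise.*

*Proof.* By (a) and (2), $V(j)=t_j$ for $j\in S\cup\{n\}$, and these values strictly decrease with $j$. By (b) and (3), every other state $j$ satisfies
$$V(j)<t+1-2^j\le t_j=V(j^+).$$
Hence $\ell$ is the unique most valuable state, with value $t$, and $i^+$ is the unique most valuable state above $i$. By (1), the unique best earn action at $i$ is $\mathrm{earn}(i^+)$, and
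$$A\bigl(i,\mathrm{chase}(j,x)\bigr)\le x(g_i-x),\quad\text{with equality if and only if } j=\ell. \tag{4}$$

If $i\in S$, then $\mathrm{earn}(i^+)$ is the current action and has advantage 0. Also $g_i\le0$ by (3), so every chase has negative advantage.

Now let $i\notin S$, so that $i\ge m\ge k$. Since $t-1-2^i\le V(i)<V(i^+)\le t$, formula (1) gives
$$0<A\bigl(i,\mathrm{earn}(i^+)\bigr)\le\varepsilon\,(2^{i+1}+1)<4^{-i}. \tag{5}$$

*Case $i=k$.* Here $i=k=m$. Either $i=0$ and there are no chases, or every chase has speed $x\ge2^{-i}=g_i$. By (4), no chase has positive advantage, so $\mathrm{earn}(i^+)$ wins.

*Case $i>k$.* Put $y=2^{-k-1}$. The action $\mathrm{chase}(\ell,y)$ exists: we have $\ell\ne i$ and $k+1\le i$, and if $k\ge1$ then $m\ge1$, so $\ell=0$. By (b), the parabola $x(g_i-x)$ attains its maximum over $0<x\le\frac12$ only at $x=y$. Indeed, its vertex $g_i/2$ equals $y$ if $k\ge1$, and is at least $y=\frac12$ if $k=0$. By (4), $\mathrm{chase}(\ell,y)$ is the unique best chase. Its advantage is $y(g_i-y)\ge y^2\ge4^{-i}$, so by (5) it also beats $\mathrm{earn}(i^+)$. ∎

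**Lemma 2.** *Let $t<2^n-1$. One iteration leads from stage $(t,k)$ to stage $(t,k+1)$ if $k<m$, and to stage $(t+1,0)$ if $k=m$.*

*Proof.* By Lemma 1, the states in $S$ keep their actions and hence their values. Every other state $i<n$ selects a target in $S\cup\{n\}$, so the new policy is proper. By (2), each state that selects $\mathrm{chase}(\ell,2^{-k-1})$ now has gap $2^{-k-1}$ relative to $t$.

If $k<m$, this covers all states $i<n$ outside $S$, so we are at stage $(t,k+1)$.

If $k=m$, state $m$ selects $\mathrm{earn}(m^+)$. The 1-bits of $t+1$ are $m$ and the elements of $S$ above $m$, so (a) holds for $t+1$. For (b), a 0-bit $i>m$ has gap $1+2^{-k-1}$ relative to $t+1$. A state $i<m$ still has value $t_i$, which equals $t+1-2^i$ because all bits of $t$ below $i$ are 1. Its gap relative to $t+1$ is therefore 1. ∎

**Proof of the theorem.**

*Total reward.* By Lemma 2, passing from stage $(t,0)$ to stage $(t+1,0)$ takes $m+1$ iterations. This is the number of bits that flip when $t$ is incremented. Counting from 0 to $2^n-1$ flips bit $i$ exactly $2^{n-i}-1$ times. We start at $t=1$, so stage $(2^n-1,0)$ is reached after
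$$\sum_{i=0}^{n-1}(2^{n-i}-1)-1=2^{n+1}-n-3$$
iterations. There Lemma 1 shows that the algorithm stops. No earlier policy is optimal, since it has $V(0)\le t<2^n-1$, whereas the last policy has $V(0)=2^n-1$.

The last policy is optimal. Its values $V(i)=2^n-2^i$ are nonnegative and no advantage is positive. By induction on $h$, no policy collects expected reward more than $V(i)$ in $h$ steps from $i$.

*Average reward.* For a proper policy, the solutions of $G=PG$ and $B=r-G+PB$ are $G=0$ and $B=V+\text{constant}$. All actions therefore tie in the gain comparison, and the bias comparison ranks them by their advantages. Every policy in the run above is proper, so the average-reward algorithm performs the same run. ∎

### Example

Here is the entire run for $n=3$, with E for earn and C for chase.

| iteration | stage | state 0 | state 1 | state 2 | $V(0),V(1),V(2)$ |
|---|---|---|---|---|---|
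| 0 | (1,0) | E(3) | C(3,½) | C(3,½) | 1, −3/2, −7/2 |
| 1 | (1,1) | E(3) | C(0,½) | C(0,½) | 1, −1/2, −5/2 |
| 2 | (2,0) | E(3) | E(3) | C(0,¼) | 1, 2, −9/4 |
| 3 | (3,0) | E(1) | E(3) | C(1,½) | 3, 2, −3/2 |
| 4 | (3,1) | E(1) | E(3) | C(0,½) | 3, 2, −1/2 |
| 5 | (3,2) | E(1) | E(3) | C(0,¼) | 3, 2, −1/4 |
| 6 | (4,0) | E(1) | E(3) | E(3) | 3, 2, 4 |
| 7 | (5,0) | E(2) | C(2,½) | E(3) | 5, 5/2, 4 |
| 8 | (5,1) | E(2) | C(0,½) | E(3) | 5, 7/2, 4 |
| 9 | (6,0) | E(2) | E(2) | E(3) | 5, 6, 4 |
| 10 | (7,0) | E(1) | E(2) | E(3) | 7, 6, 4 |

## 5. Complements

None of the following is needed for the theorem.

**Total reward is well defined for every policy.** Following the targets of a policy from any state leads either to the sink or into a cycle. The highest state $h$ of such a cycle must chase, with payoff less than $1-2^h$. The other states of the cycle have total payoff at most $\sum_{i<h}2^i=2^h-1$. So every lap has negative expected reward, and a state that does not reach the sink has value $-\infty$.

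**Even attaining the optimal gain takes exponential time.** In $M_n$, as in Fearnley's MDP, all visited policies have gain 0, and the average-reward algorithm spends its time improving the bias. One extra action makes all these policies suboptimal in gain.

Give state $n$ a second action, initially unused, that moves to state 0 with probability 1 and has reward $\frac32-2^n$. Its advantage is $V(0)+\frac32-2^n$, which is negative while $t\le2^n-2$. So the first $T_n$ iterations are unchanged, and the gain after each of them is 0. But using the new action together with $\mathrm{earn}(i+1)$ at each $i<n$ gives a cycle through all states with expected reward $\frac12$ per lap. Hence the optimal gain is positive at every state, and no state attains it within $T_n$ iterations.

**Discounted reward.** The perturbation idea of [5] is easy to apply here: *the run on $M_n$ is the same for every discount factor $\gamma\in[1-2^{-10n},1)$.* Some such restriction is necessary, because the number of iterations is polynomial in the size of the MDP and $1/(1-\gamma)$ [4].

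Fix a policy of the run. Let $P$ be its transition matrix restricted to the non-sink states, and let $V$ and $W$ be its total and discounted values. The invariant gives $\|V\|_\infty\le2^n$. The expected time to reach the sink is at most $H=n8^n$. The identity
$$V-W=(1-\gamma)PV+\gamma P(V-W)$$
therefore gives $\|V-W\|_\infty\le(1-\gamma)H2^n$.

The discounted algorithm ranks actions by $r(i,a)+\gamma\sum_jp(j\mid i,a)W(j)$. This differs from $A(i,a)+V(i)$ by at most
$$(1-\gamma)(H+1)2^n\le2^{-5n}.$$
All payoffs, and hence all values $V(i)$, are multiples of $2^{-n}$, and all speeds are multiples of $8^{-n}$. By (1), the unique best action at each state thus wins by at least $2^{-4n}>2\cdot2^{-5n}$. So it also wins under discounting.
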